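\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\title{Imperfect one-dimensional domains whose Frobenius is a homological epimorphism}
\author{Claude}
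\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$ and let $k[S]\subsetneq k[t]$ be the ring of a singular monomial curve. We construct a ring $R\subset k[t^{1/p^\infty}]$ with $R\cap k(t)=k[S]$ and $R^{1/p}\otimes^{\rL}_RR^{1/p}\simeq R^{1/p}$. Thus the Frobenius of a one-dimensional domain can be an epimorphism, even in the derived sense, without being surjective, and such a domain can have trivial cotangent complex without being perfect. The construction works over $\bZ$ and for all primes at once. We end with some consequences for Frobenius liftings and prisms.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p$ be a prime. For a reduced $\Fp$-algebra $R$, we identify the Frobenius of $R$ with the inclusion $R\subset R^{1/p}$. A map of commutative rings $A\to B$ is an epimorphism exactly when the multiplication $B\otimes_AB\to B$ is bijective. It is called a \emph{homological epimorphism} if moreover $\Tor_i^A(B,B)=0$ for all $i>0$. By a \emph{numerical semigroup} we mean a submonoid $S\subset\bN$ with finite complement.

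Finite epimorphisms are surjective \cite[Tag 04VT]{Stacks}, and the Frobenius is always integral. This leads to the question whether an epimorphic Frobenius must be surjective; see \cite{CDOS26} and the references there for the study of epimorphic Frobenius maps. A related question is whether a reduced $\Fp$-algebra with trivial cotangent complex must be perfect. We show that both answers are negative, already for subrings of the perfection of a polynomial ring in one variable.

\begin{thm}[Main theorem]\label{thm:main}
Let $k$ be a perfect field of characteristic $p$ and let $S\neq\bN$ be a numerical semigroup. Then there is a $k$-subalgebra $R\subset k[t^{1/p^\infty}]$, spanned by monomials, with the following properties.
\begin{enumerate}
\item[(1)] $R\cap k(t)=k[S]$. The ring $R$ is a domain of Krull dimension one, and its Frobenius is not surjective.
\item[(2)] The Frobenius of $R$ is a homological epimorphism:
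\[R^{1/p}\otimes^{\rL}_RR^{1/p}\simeq R^{1/p}.\]
\item[(3)] $\bL_{R/\Fp}\simeq 0$. In particular, $R$ is formally \'etale over $\Fp$.
\item[(4)] The normalization $R\to k[t^{1/p^\infty}]$ is a homological epimorphism. On spectra, it is a formally \'etale monomorphism and a universal homeomorphism, but not an isomorphism.
\end{enumerate}
\end{thm}

For instance, one can have $k[t^2,t^3]\subset R$ and $t\notin R$. By item (2), the non-zero $R$-module $R^{1/p}/R$ has zero derived Frobenius pullback.

The theorem comes from an integral statement about the Frobenius liftings $t^a\mapsto t^{pa}$ of a monoid algebra.

\begin{thm}\label{thm:integral}
Let $\Sigma$ be a non-empty set of primes and put $\Gamma=\bZ[1/p\mid p\in\Sigma]$. Let $S$ be a numerical semigroup and let $c\geq1$ be an integer with $c+\bN\subset S$. Then there is a submonoid $N\subset\Gamma_{\geq0}$ with
\[N\cap\bZ=S\qquad\text{and}\qquad\Gamma_{\geq c}\subset N\]
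such that, for every $p\in\Sigma$, the endomorphism $\varphi_p:t^a\mapsto t^{pa}$ of $\bZ[N]$ is a homological epimorphism.
\end{thm}

When $\Sigma$ is the set of all primes and $S\neq\bN$, we obtain a single ring whose reduction modulo every prime is an imperfect one-dimensional domain satisfying (2) and (3) of Theorem \ref{thm:main}.

Theorem \ref{thm:integral} is proved in \S\ref{ssec:integral} and Theorem \ref{thm:main} in \S\ref{ssec:main}. The argument goes as follows. The degree $g$ part of the relevant Tor groups is the homology of a poset $P_g$ (cf. Lemma \ref{lem:tor}). So we want to enlarge $N$ until every finite piece of every $P_g$ contracts inside $P_g$, and the difficulty is to do this without filling a gap of $S$. We contract a finite piece along a very long zigzag of order-preserving maps with sufficiently general values (cf. Construction \ref{const:zigzag}). Suppose that a sum of the new generators lies in the old lattice. If it skips a stage of the zigzag, a specialization shows that it was already in $N$. If it skips none, another specialization shows that it is at least $c$, so again it was already in $N$ (cf. Lemma \ref{lem:conservative}).

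\begin{rmk}\label{rmk:earlier}
Let us compare Theorem \ref{thm:main} with earlier work.
\begin{enumerate}
\item[(1)] Lazard \cite{Laz68} constructed a non-surjective epimorphism of zero-dimensional local rings. Such an example necessarily has nilpotents.
\item[(2)] An imperfect $\Fp$-algebra with trivial cotangent complex was found by Gabber and written up by Bhatt \cite{Bha}. Its Frobenius is surjective and not injective, so its reduced quotient is perfect. In Theorem \ref{thm:main} the Frobenius is injective and not surjective.
\item[(3)] Carvajal-Rojas, Datta, Olander and St\"abler \cite{CDOS26} relate epimorphic relative Frobenius maps to a strong form of formal unramifiedness. They also give a formally unramified algebra whose relative Frobenius is not an epimorphism. We claim no priority for the bare existence of some ring with a non-surjective epimorphic Frobenius. What is new, to our knowledge, is that the epimorphism can be homological and the ring a one-dimensional domain.
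\item[(4)] Epimorphisms of monoids were described in terms of zigzags by Isbell \cite{Isb66}. Computing Tor groups over a monoid algebra by the homology of posets is an idea of Laudal--Sletsj\o e \cite{LS85}, and Lemma \ref{lem:tor} is a variant of their formula. The main new step is Proposition \ref{prop:key}.
\end{enumerate}
\end{rmk}

\begin{rmk}
The dimension in Theorem \ref{thm:main} is the least possible. A reduced ring with epimorphic Frobenius is perfect as soon as it is zero-dimensional, Noetherian or seminormal (cf. Proposition \ref{prop:sharp}).
\end{rmk}

\subsection*{Organization}
Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:key}, we show how to contract one finite poset while keeping finitely many gaps. In \S\ref{sec:proof}, we iterate this step and deduce both theorems. Finally, \S\ref{sec:remarks} treats the sharpness of the result and its consequences in mixed characteristic.

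\section{Convention and Notation}\label{sec:notation}
All rings are commutative, and $0\in\bN$. For a submonoid $N\subset\bQ_{\geq0}$ and a ring $A$, we write $A[N]=\bigoplus_{a\in N}At^a$.

In \S\S\ref{sec:notation}--\ref{sec:proof}, we fix $\Sigma$, $\Gamma$ and $c$ as in Theorem \ref{thm:integral}. The group $\Gamma$ is dense in $\bR$, whereas each of its finitely generated subgroups is cyclic, hence discrete and closed in $\bR$.

\begin{dfn}
A submonoid $N\subset\Gamma_{\geq0}$ is \emph{admissible} if it contains $\Gamma_{\geq c}$ and the set $N\cap[0,c)$ is finite.
\end{dfn}

\begin{dfn}\label{dfn:poset}
Let $N\subset\Gamma_{\geq0}$ be a submonoid, let $p\in\Sigma$ and let $g\in\Gamma$. We put
\[P_g(N,p)=\{x\in\Gamma\mid px\in N\text{ and }p(g-x)\in N\},\]
with the partial order given by $x\preceq y$ if and only if $y-x\in N$.
\end{dfn}

The symbols $\leq$ and $<$ are reserved for the usual order of $\bR$. Note that $P_g(N,p)\subset[0,g]$, and that $x\prec y$ implies $x<y$. The poset $P_g(N,p)$ is non-empty exactly when $pg\in N$, and then it contains $0$ and $g$. An inclusion $N\subset N^+$ induces an order-preserving injection $P_g(N,p)\to P_g(N^+,p)$.

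Homology and homotopy for posets refer to their nerves. We shall use the standard fact that two order-preserving maps $u,v:P\to Q$ with $u(x)\preceq v(x)$ for all $x$ are homotopic \cite[\S1.3]{Qui78}.

\section{The key proposition}\label{sec:key}

\begin{prop}\label{prop:key}
Let $N$ be admissible and let $G\subset\Gamma\setminus N$ be finite. Let $p\in\Sigma$ and $g\in\Gamma$, and let $F\subset P_g(N,p)$ be a non-empty finite subset with the induced order. Then there is an admissible monoid $N^+\supset N$ such that $N^+\cap G=\emptyset$ and the map $F\to P_g(N^+,p)$ is null-homotopic.
\end{prop}

If $g=0$, then $F$ is a point and we take $N^+=N$. For the rest of this section we assume $g>0$. After enlarging $F$, we may also assume $g\in F$.

\begin{const}\label{const:zigzag}
Choose an integer $L\geq1$ with
\begin{equation}\label{equ:long}
Lg\geq c.
\end{equation}
We introduce symbols $Z_{f,j}$ for $f\in F$ and $0\leq j\leq2L+1$. Some of them are constants:
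\begin{equation}\label{equ:boundary}
Z_{f,0}=f,\qquad Z_{f,2L+1}=g,\qquad Z_{g,1}=g.
\end{equation}
The others are the coordinates of $\bR^I$, where $I=(F\times\{1,\dots,2L\})\setminus\{(g,1)\}$. Let $\mathcal E$ be the following finite list of affine functions on $\bR^I$:
\begin{enumerate}
\item[(a)] $pZ_{f,j}$ and $p(g-Z_{f,j})$, for $(f,j)\in I$;
\item[(b)] $Z_{f',j}-Z_{f,j}$, for $f\prec f'$ in $F$ and $1\leq j\leq2L$;
\item[(c)] $Z_{f,j}-Z_{f,i}$, for $f\in F$ and $0\leq i,j\leq2L+1$ with $i$ even and $|i-j|=1$, except for the zero function $Z_{g,1}-Z_{g,0}$.
\end{enumerate}
Let $\Lambda\subset\Gamma$ be the subgroup generated by the finite set $(N\cap[0,c))\cup F\cup G$. Each member of $\mathcal E$ has constant term in $\Lambda$, and its linear coefficients are integers of absolute value at most $p$.
\end{const}

By a \emph{word} we mean a finite formal sum $w$ of entries of the list $\mathcal E$, with repetitions allowed. We also write $w$ for the resulting affine function on $\bR^I$.

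\begin{lem}\label{lem:general}
There is a point $z\in\Gamma^I$ with the following properties.
\begin{enumerate}
\item[(1)] $\lambda(z)>0$ for all $\lambda\in\mathcal E$.
\item[(2)] If $w$ is a word with $w(z)<c$ and $w(z)\in\Lambda$, then $w$ is a constant function on $\bR^I$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $\zeta\in\bR^I$ by
\[\zeta_{f,j}=\begin{cases}(f+g)/2,&j=1,\\(f+g)/4,&j\text{ even},\\(f+2g)/4,&j\geq3\text{ odd}.\end{cases}\]
All coordinates of $\zeta$ lie strictly between $0$ and $g$, because $(g,1)\notin I$. So the functions (a) are positive at $\zeta$. Each of the three formulas is strictly increasing in $f$, and the first is consistent with $Z_{g,1}=g$. So the functions (b) are positive at $\zeta$. The values of the functions (c) at $\zeta$ are among
\[\frac{g-f}{2}\ \ (f\neq g),\qquad\frac{f+g}{4},\qquad\frac g4,\qquad\frac{3g-f}{4},\]
and these are positive too. Hence there are an $\varepsilon>0$ and an open neighbourhood $U$ of $\zeta$ on which every member of $\mathcal E$ is at least $\varepsilon$.

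Put $B=pc/\varepsilon$. For a non-zero $b\in\bZ^I$, the set $\{x\in\bR^I\mid b\cdot x\in\Lambda\}$ is a locally finite union of hyperplanes, so it is closed and nowhere dense. Only finitely many $b$ have all entries of absolute value at most $B$. As $\Gamma^I$ is dense in $\bR^I$, we can choose $z\in U\cap\Gamma^I$ with $b\cdot z\notin\Lambda$ for every such non-zero $b$.

Item (1) holds since $z\in U$. Let $w$ be as in item (2) and write $w(x)=w_0+b\cdot x$, so that $w_0\in\Lambda$. As $w(z)<c$, the word $w$ has fewer than $c/\varepsilon$ terms. The entries of $b$ therefore have absolute value at most $B$. Since $b\cdot z=w(z)-w_0\in\Lambda$, we get $b=0$.
\end{proof}

Fix such a $z$, and let $N^+$ be the monoid generated by $N$ and the numbers $\lambda(z)$ for $\lambda\in\mathcal E$. We have added finitely many positive elements of $\Gamma$, so $N^+$ is admissible.

\begin{lem}\label{lem:conservative}
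We have $N^+\cap\Lambda=N\cap\Lambda$.
\end{lem}
\begin{proof}
Let $v\in N^+\cap\Lambda$. If $v\geq c$, then $v\in N$. So assume $v<c$, and write $v=a+w(z)$ with $a\in N$ and $w$ a word. Both summands are non-negative, hence less than $c$. Thus $a\in\Lambda$, and then $w(z)\in\Lambda$. By Lemma \ref{lem:general}(2),
\begin{equation}\label{equ:specialize}
v=a+w(r)\qquad\text{for every }r\in\bR^I.
\end{equation}
For each of the $L$ integers $i\in\{2,4,\dots,2L\}$, say that $w$ \emph{crosses $i$} if one of its terms is an entry of type (c) of the form $Z_{f,i+1}-Z_{f,i}$.

Suppose that $w$ crosses every such $i$. Define $r\in\bR^I$ by
\[r_{f,j}=\begin{cases}g,&j\text{ odd},\\0,&j\text{ even}.\end{cases}\]
Taking \eqref{equ:boundary} into account, the functions (a) have value $0$ or $pg$ at $r$, and the functions (b) vanish at $r$. The functions (c) have value $g-f$ when their even index is $0$, and value $g$ otherwise. So all terms of $w(r)$ are non-negative, and at least $L$ of them equal $g$. By \eqref{equ:specialize} and \eqref{equ:long}, we get $v\geq Lg\geq c$, a contradiction.

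Hence there is an $i\in\{2,4,\dots,2L\}$ which $w$ does not cross. This time, define $r$ by
\[r_{f,j}=\begin{cases}f,&j\leq i,\\g,&j>i.\end{cases}\]
This formula also gives the correct values of the constants in \eqref{equ:boundary}. At $r$, the functions (a) have values among $pf$, $p(g-f)$, $pg$ and $0$. These lie in $N$, since $f$ and $g$ belong to $P_g(N,p)$. The functions (b) have value $f'-f$ or $0$, and $f'-f\in N$ since $f\prec f'$. The functions (c) vanish at $r$, except possibly for those of the form $Z_{f,i+1}-Z_{f,i}$, and these do not occur in $w$. Therefore $w(r)\in N$, and \eqref{equ:specialize} gives $v\in N$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:key}}]
As $G\subset\Lambda\setminus N$, Lemma \ref{lem:conservative} shows that $N^+\cap G=\emptyset$.

For $0\leq j\leq2L+1$ and $f\in F$, let $u_j(f)$ be the value of $Z_{f,j}$ at $z$. It lies in $P_g(N^+,p)$: this is clear for the constants \eqref{equ:boundary}, and otherwise it follows from the generators (a). The map $u_0$ is the inclusion of $F$, and $u_{2L+1}$ is constant. The remaining maps $u_j:F\to P_g(N^+,p)$ preserve the order because of the generators (b). Finally, the generators (c) give pointwise inequalities
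\[u_0\preceq u_1\succeq u_2\preceq u_3\succeq\cdots\succeq u_{2L}\preceq u_{2L+1}.\]
So $u_0$ is homotopic to a constant map.
\end{proof}

\section{Frobenius as a homological epimorphism}\label{sec:proof}

\subsection{Tor groups as homology of posets}
Let $N\subset\Gamma_{\geq0}$ be a submonoid and let $p\in\Sigma$. Put $N'=\frac1pN$, which contains $N$. The isomorphism $\bZ[N']\cong\bZ[N]$ sending $t^x$ to $t^{px}$ identifies the inclusion $\bZ[N]\subset\bZ[N']$ with $\varphi_p$.

\begin{lem}\label{lem:tor}
For any ring $A$ and any $i\geq0$, there is an isomorphism
\[\Tor_i^{A[N]}(A[N'],A[N'])\cong\bigoplus_{g\in N'}\rH_i(P_g(N,p),A).\]
For $i=0$, it identifies the multiplication map with the sum of the augmentations $\rH_0(P_g(N,p),A)\to At^g$. In particular, if the reduced integral homology of $P_g(N,p)$ vanishes for all $g\in N'$, then $A[N]\to A[N']$ is a homological epimorphism for every $A$.
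\end{lem}
\begin{proof}
Since $A[N]$ and $A[N']$ are free over $A$, the Tor groups are computed by the two-sided bar complex, whose $i$-th term is
\[A[N']\otimes_AA[N]^{\otimes_Ai}\otimes_AA[N'].\]
It is graded by the total exponent of $t$. In degree $g$, a basis is indexed by the tuples $(x,a_1,\dots,a_i,y)$ with $x,y\in N'$, $a_j\in N$ and $x+a_1+\dots+a_i+y=g$. Put $x_j=x+a_1+\dots+a_j$. As $N\subset N'$, this gives a bijection between such tuples and the chains $x_0\preceq\dots\preceq x_i$ in $P_g(N,p)$. Under it, the $j$-th face map of the bar complex deletes $x_j$. So the degree $g$ part is the unnormalized chain complex of the nerve of $P_g(N,p)$. Multiplication sends each $t^x\otimes t^{g-x}$ to $t^g$, which proves the second assertion. The last one follows by universal coefficients.
\end{proof}

\subsection{The proof of Theorem \ref{thm:integral}}\label{ssec:integral}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:integral}}]
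Put $N_0=S\cup\Gamma_{\geq c}$ and $G=\bN\setminus S$. Then $N_0$ is admissible, and $G$ is finite and disjoint from $N_0$.

There are countably many triples $(p,g,F)$ with $p\in\Sigma$, $g\in\Gamma$ and $F\subset\Gamma$ non-empty and finite. Choose a sequence $(p_m,g_m,F_m)_{m\geq0}$ in which each of them occurs infinitely often. We define admissible monoids $N_0\subset N_1\subset\cdots$, all disjoint from $G$. If $F_m\subset P_{g_m}(N_m,p_m)$, we let $N_{m+1}$ be the monoid obtained by applying Proposition \ref{prop:key} to $N_m$, $G$ and $(p_m,g_m,F_m)$. Otherwise we let $N_{m+1}=N_m$.

Put $N=\bigcup_mN_m$. Then $N\cap\bZ=S$ and $\Gamma_{\geq c}\subset N$. Let $p\in\Sigma$ and $g\in\frac1pN$, and let $\xi$ be a reduced cycle on the nerve of $P_g(N,p)$. Choose a non-empty finite set $F\subset P_g(N,p)$ containing all vertices of $\xi$. The cycle involves only finitely many order relations. So for all large $m$, we have $F\subset P_g(N_m,p)$, and $\xi$ is a reduced cycle on $F$ for the order defined by $N_m$. Choose such an $m$ with $(p_m,g_m,F_m)=(p,g,F)$. Then $\xi$ is a boundary in $P_g(N_{m+1},p)$, hence in $P_g(N,p)$. We have shown that
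\begin{equation}\label{equ:acyclic}
\widetilde\rH_*(P_g(N,p),\bZ)=0\qquad\text{for all }p\in\Sigma\text{ and }g\in\tfrac1pN.
\end{equation}
The theorem now follows from Lemma \ref{lem:tor}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{ssec:main}
We first record two standard facts on the cotangent complex.

\begin{lem}\label{lem:cotangent}
\begin{enumerate}
\item[(1)] If $A\to B$ is a homological epimorphism, then $\bL_{B/A}\simeq0$.
\item[(2)] If the Frobenius of an $\Fp$-algebra $R$ is a homological epimorphism, then $\bL_{R/\Fp}\simeq0$.
\end{enumerate}
\end{lem}
\begin{proof}
For item (1): By Tor-independent base change \cite[II.2.2]{Ill71}, we have
\[\bL_{B/A}\otimes^{\rL}_B(B\otimes_AB)\simeq\bL_{(B\otimes_AB)/B}.\]
Since $B\otimes_AB=B$, the left side is $\bL_{B/A}$ and the right side is zero.

For item (2): By item (1) and the transitivity triangle, the map $\bL_{R/\Fp}\otimes^{\rL}_{R,\mathrm{Frob}}R\to\bL_{R/\Fp}$ induced by the Frobenius is a quasi-isomorphism. This map is computed by the termwise Frobenius of a simplicial polynomial resolution of $R$ over $\Fp$, which kills all differentials. Hence it is zero, and $\bL_{R/\Fp}\simeq0$.
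\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $\Sigma=\{p\}$ and any $c\geq1$ with $c+\bN\subset S$. Let $N$ be the monoid constructed in \S\ref{ssec:integral}, and put $R=k[N]$. As $k$ is perfect, $R^{1/p}=k[\frac1pN]$.

For item (1): The domain $R$ is integral over its subring $k[t^c]$, so it has dimension one. An element of $R\cap k(t)$ is integral over $k[t]$ and hence lies in $k[t]$. Therefore $R\cap k(t)=k[N\cap\bZ]=k[S]$. If the Frobenius were surjective, we would have $\frac1pN=N$. As $p^m\in N$ for large $m$, this would give $1\in N$, contradicting $S\neq\bN$.

Item (2) follows from \eqref{equ:acyclic} and Lemma \ref{lem:tor} with $A=k$. Item (3) then follows from Lemma \ref{lem:cotangent}(2).

For item (4): Put $V=k[t^{1/p^\infty}]$. It is a normal domain, it is integral over $R$, and $t^cV\subset R$. So $V$ is the normalization of $R$. Moreover $V=\bigcup_mR^{1/p^m}$ is the perfection of $R$, so $\Spec(V)\to\Spec(R)$ is a universal homeomorphism. It is not an isomorphism, by item (1).

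If $A\to B$ and $B\to C$ are homological epimorphisms, then so is $A\to C$, because
\[C\otimes^{\rL}_AC\simeq C\otimes^{\rL}_B(B\otimes^{\rL}_AB)\otimes^{\rL}_BC\simeq C.\]
By item (2), each $R\to R^{1/p^m}$ is thus a homological epimorphism. Since Tor commutes with filtered colimits, so is $R\to V$. In particular, the map on spectra is a monomorphism, and it is formally \'etale by Lemma \ref{lem:cotangent}(1).
\end{proof}

The proofs of items (1)--(3) apply without change to $k[N]$ for any $\Sigma$ containing $p$. This justifies the assertion following Theorem \ref{thm:integral}.

\section{Remarks on sharpness and on Frobenius liftings}\label{sec:remarks}

The following elementary observations show which properties an example as in Theorem \ref{thm:main} cannot have. We do not claim that they are new.

\begin{prop}\label{prop:sharp}
Let $R$ be a reduced $\Fp$-algebra whose Frobenius is an epimorphism. If $R$ is zero-dimensional, Noetherian or seminormal, then $R$ is perfect.
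\end{prop}
\begin{proof}
Let $(O,\mathfrak m,\kappa)$ be a local ring of $R$. Base change of the Frobenius along $R\to\kappa$ gives an epimorphism $\kappa\to O/\mathfrak m^{[p]}$. An epimorphism from a field to a non-zero ring is an isomorphism. Hence $\kappa$ is perfect and $\mathfrak m=\mathfrak m^{[p]}\subset\mathfrak m^2$.

If $R$ is zero-dimensional, then $O=\kappa$ because $R$ is reduced. If $R$ is Noetherian, then $O=\kappa$ by Nakayama's lemma. In both cases all local rings of $R$ are perfect, and so is $R$.

In general, $R\subset R_{\perf}$ is an integral extension inducing a bijection on spectra and isomorphisms on residue fields. By \cite[\S2]{Swa80}, if such an extension is proper, then it contains an element $b\notin R$ with $b^2,b^3\in R$. If $R$ is seminormal, there is an $a\in R$ with $a^2=b^2$ and $a^3=b^3$. Then $(a-b)^3=0$, so $b=a\in R$, a contradiction.
\end{proof}

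Now let $\Sigma=\{p\}$ and $S\neq\bN$, let $N$ be as in \S\ref{ssec:integral}, and put $R=\Fp[N]$. Let $A$ be the $p$-adic completion of $\bZ[N]$, with the $\delta$-structure given by the Frobenius lifting $\varphi_p$. Then $(A,(p))$ is a crystalline prism in the sense of \cite{BS22}. It is not perfect, since $A/p=R$ is not. Nevertheless, it has the universal property familiar from the Witt vectors of a perfect ring. The deformation argument is the usual one; compare \cite[Lem. 4.8]{BS22}.

\begin{cor}\label{cor:prism}
For every $p$-adically complete and separated $\delta$-ring $B$, reduction modulo $p$ induces a bijection
\[\Hom_{\delta}(A,B)\xrightarrow{\ \cong\ }\Hom(R,B/p).\]
\end{cor}
\begin{proof}
The ring $A/p^n$ is flat over $\bZ/p^n$ and $\bL_{R/\Fp}\simeq0$. So its cotangent complex over $\bZ/p^n$ vanishes, and it is formally \'etale over $\bZ/p^n$. Hence every ring map $R\to B/p$ lifts uniquely to a ring map $f:A\to B$.

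It remains to see that $f$ respects $\delta$. View the two $\delta$-structures as ring maps $s_A:A\to W_2(A)$ and $s_B:B\to W_2(B)$ to the Witt vectors of length two. The maps $s_B\circ f$ and $W_2(f)\circ s_A$ induce two ring maps $A\to W_2(B/p^n)$ with the same projection to $B/p^n$. In $W_2(B/p^n)$, both $p$ and the kernel of this projection are nilpotent. So the two maps agree, by formal unramifiedness. This holds for all $n$, and $B$ is separated.
\end{proof}

There is a similar example inside the ring of integers of a perfectoid field.

\begin{cor}
There is a ring $\mathcal O$ with $p\bZ[p^{1/p^\infty}]\subset\mathcal O\subset\bZ[p^{1/p^\infty}]$ such that
\[\bL_{\mathcal O/\bZ}\otimes^{\rL}_{\bZ}\Fp\simeq(\mathcal O/p)[1]\]
and the Frobenius of $\mathcal O/p$ is a non-surjective epimorphism. In particular, the $p$-adic completion of $\mathcal O$ is not perfectoid.
\end{cor}
\begin{proof}
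Choose $c$ to be a power of $p$, and put $M=\frac1cN$ and $T=\Fp[M]\cong R$. Then $M$ contains $\bZ[1/p]_{\geq1}$. Let $\mathcal O\subset\bR$ be the ring spanned by the $p^a$ with $a\in M$. It satisfies the stated inclusions.

The $\bZ[t]$-module $\bZ[M]$ is free, with basis the $t^a$ for which $a$ is the least element of $M$ in its class modulo $\bZ$. The corresponding numbers $p^a$ are linearly independent over $\bQ$, by Eisenstein's criterion. Hence $\mathcal O=\bZ[M]/(t-p)$ and $\mathcal O/p=T/tT$. As $\bL_{T/\Fp}\simeq0$ and $t$ is a non-zero-divisor of $T$, we get $\bL_{(T/tT)/\Fp}\simeq(T/tT)[1]$. This gives the displayed formula, since $\mathcal O$ is flat over $\bZ$.

The Frobenius of $T/tT$ is an epimorphism because that of $T$ is. Suppose that it is surjective. Then $M=pM\cup(1+M)$, and subtracting $1$ repeatedly gives $M=pM+\bN$. So $T$ is generated as a $T^p$-module by $1,t,\dots,t^{p-1}$. The Frobenius of $T$ is then a finite epimorphism, hence surjective, which contradicts Theorem \ref{thm:main}(1). The last assertion follows since the Frobenius of a perfectoid ring is surjective modulo $p$.
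\end{proof}

\begin{thebibliography}{CDOS26}

\bibitem[Bha]{Bha} Bhargav Bhatt. {\it An imperfect ring with a trivial cotangent complex}. Note, available from the author's web page.

\bibitem[BS22]{BS22} Bhargav Bhatt and Peter Scholze. {\it Prisms and prismatic cohomology}. Ann. of Math. (2), 196(3):1135--1275, 2022.

\bibitem[CDOS26]{CDOS26} Javier Carvajal-Rojas, Rankeya Datta, Noah Olander and Axel St\"abler. {\it When is Frobenius epic?} arXiv:2606.15429, 2026.

\bibitem[Ill71]{Ill71} Luc Illusie. {\it Complexe cotangent et d\'eformations I}. Lecture Notes in Mathematics 239, Springer, 1971.

\bibitem[Isb66]{Isb66} John R. Isbell. {\it Epimorphisms and dominions}. In Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), 232--246, Springer, 1966.

\bibitem[Laz68]{Laz68} Daniel Lazard. {\it Deux m\'echants contre-exemples}. S\'eminaire Samuel, Alg\`ebre commutative, tome 2, 1967--1968.

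\bibitem[LS85]{LS85} Olav Arnfinn Laudal and Arne Sletsj\o e. {\it Betti numbers of monoid algebras. Applications to 2-dimensional torus embeddings}. Math. Scand., 56:145--162, 1985.

\bibitem[Qui78]{Qui78} Daniel Quillen. {\it Homotopy properties of the poset of nontrivial $p$-subgroups of a group}. Adv. Math., 28:101--128, 1978.

\bibitem[Stacks]{Stacks} The Stacks Project Authors. {\it The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Swa80]{Swa80} Richard G. Swan. {\it On seminormality}. J. Algebra, 67:210--229, 1980.

\end{thebibliography}
\end{document}
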